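# Strategy-Proof Nodal Pricing: A Separation Between Hybrid and Meshed Transmission Grids

Claude

*Autonomous unpublished manuscript*

**Abstract**—The efficiency of locational marginal prices rests on price-taking behavior, yet congestion leaves many buses without local competition. We show that transmission capacity can replace local competition, and that the amount required depends on the grid architecture. Let $d$ bound the size of a participant and let $K$ be the firm capacity of the grid. In the DC power flow model, $K$ is the minimum of the line ratings and the operator's balancing band. For block bids on the hybrid architecture of Hotz and Utschick, we give a deterministic mechanism that is strategy-proof, individually rational and free of deficit. It attains a fraction $1-48d/K$ of the optimal welfare, regardless of the number of buses and the location of the participants. This rate is optimal. With an explicit $K$, the result extends to the AC power flow equations if surplus power can be spilled. No such guarantee exists for meshed AC grids: with $N$ buses, exceeding $7/8$ of the optimal welfare can require $K/d=\Omega(\sqrt{\log N})$. Conversely, a polylogarithmic ratio suffices on every meshed grid, even for arbitrary concave bids.

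## I. Introduction

Nodal pricing settles each trade at the locational marginal price (LMP) of its bus. The resulting dispatch is efficient if all participants bid truthfully. This premise is weakest where nodal prices matter most, because congestion splits the grid into small markets in which one bid can set the price. Under LMPs, a Nash equilibrium need not exist [3], and known efficiency bounds depend on the competition at each bus [4]. The Vickrey–Clarke–Groves (VCG) mechanism makes truthful bidding a dominant strategy, but it pays generators at least as much as LMPs do [5] and can run a deficit. By the theorem of Myerson and Satterthwaite [6], removing the deficit must in general cost welfare.

Existing remedies relax the incentives or need further assumptions. Core-selecting payments give up exact truthfulness [7]. Scaled VCG payments require a balance condition on market power and a constant tuned to the utilities [8]. McAfee's trade reduction [9] and its extensions to spatially distributed markets [10], [11] are nearly efficient only if each market component has many trades. Without such a thickness assumption, the optimal guarantee for Bayesian matching markets is one half [12]. Random supply makes large auctions nearly efficient [13], but for several goods the bounds in [14] deteriorate with their number, which here is the number of buses.

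Hotz and Utschick [1], [2] studied a *hybrid architecture*, in which lines are converted to HVDC until the AC subgrid is a tree. Assuming perfect competition, they derived LMPs from a conic relaxation and observed in simulations that the architecture reduces the separation of nodal markets. This work drops the assumption of perfect competition. It asks when a grid can operate as one truthful, self-financing and nearly efficient market, and whether the architecture matters.

### A. Contributions and Outline

Section II introduces the model and the firm capacity $K$. Section III contains the main result: on the hybrid architecture, strategic block bidding costs a fraction $\Theta(d/K)$ of the welfare in the worst case. To our knowledge, this is the first guarantee of this kind that requires neither local competition nor knowledge of the bid distribution. Section IV shows that Kirchhoff's voltage law rules out such a size-independent guarantee for meshed grids, for every mechanism. Section V shows that the growth in capacity that meshed grids require is only polylogarithmic. Section VI concludes.

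### B. Notation

The vector $e_n$ is the $n$th standard basis vector, $\mathbf 1$ is the all-ones vector, and $a^+=\max\{a,0\}$. Inequalities between complex numbers apply to the real and imaginary parts. Sums and multiples of sets are in the sense of Minkowski.

## II. System Model

### A. Transfer Region and Firm Capacity

The grid has buses $\mathcal V=\{1,\dots,N\}$, a connected AC subgrid, and any number of HVDC links. Bus 1 is the reference bus. The grid has the *hybrid architecture* if the AC subgrid is a tree, which includes radial grids. The *transfer region* $\mathcal X\subset\mathbb R^N$ is the set of net active power withdrawals that the grid can serve.

Let $H\in\mathbb R^{M\times N}$ map withdrawals to the AC branch flows of the DC power flow with slack bus 1, and let its last row be $\mathbf 1^{\mathsf T}$. Kirchhoff's theorem [15, Ch. 4] states that
$$H=\mathbb E[H_{\mathcal T}].\tag{1}$$
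Here, $H_{\mathcal T}$ routes the withdrawals along a spanning tree $\mathcal T$ of the AC subgrid, drawn with probability proportional to the product of its susceptances. In particular, the entries of $H$ lie in $[-1,1]$. On the hybrid architecture, the entries of $Hx$ are, up to sign, the sums of $x$ over the subtrees $\mathcal V_n$ rooted at the buses $n$.

**Definition 1.** A grid has *firm capacity* $K>0$ if $\mathcal X$ is compact and convex and contains every $x$ with $\|Hx\|_\infty\le K$.

In the *linear model*, $\mathcal X=\{x:|Hx|\le u\}+\mathcal Y$. The compact convex set $\mathcal Y\ni0$ describes the HVDC links, which may be lossy. The vector $u$ comprises the AC line ratings and the *balancing band* $u_0$ of the reference bus. Its smallest entry is a firm capacity.

*Remark.* The band is an asset of the operator, and its use is not charged. If the grid is lossless and balancing energy has a known price, subtracting that price from all bids reduces the problem to this case. Without a band, one consumer and one producer already give the impossibility in [6]. The band need not grow with the number of participants.

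### B. AC Power Flow on the Hybrid Architecture

Let branch $n\ge2$ join bus $n$ to its parent $p(n)$, with series impedance $\zeta_n\ge0$ and no shunts. Let $S_n$ be its sending-end power, $\ell_n$ its squared current, and $v_n$ the squared voltage at bus $n$. Let $S_1$ be the import at the reference bus, $\zeta_1=0$ and $v_1=1$. On a tree, the AC power flow equations take the branch flow form [16]
$$S_n-\zeta_n\ell_n-\sum_{m:\,p(m)=n}S_m+y_n\ge x_n,\qquad n\in\mathcal V,\tag{2}$$
$$v_n=v_{p(n)}-2\operatorname{Re}(\zeta_n^*S_n)+|\zeta_n|^2\ell_n,\qquad \ell_nv_{p(n)}=|S_n|^2,\qquad n\ge2.\tag{3}$$
The inequality in (2) allows surplus power to be spilled, as in [2], [16]. The HVDC injections $y$ lie in a compact convex subset of $\mathbb C^N$ that contains $0$. The limits are $\ell_n\le\bar I^2$, $|v_n-1|\le\nu\le1/2$ and $|S_1|\le u_0$. The region $\mathcal X$ comprises all real $x$ in a sufficiently large box for which this system is solvable.

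**Theorem 1.** *Let $Z=\sum_n|\zeta_n|$, and let $Z_{\rm p}$ be the largest such sum along a path from bus 1. The AC model has firm capacity*
$$K=\min\Big\{\frac U2,\ \sqrt{\frac U{16Z}}\Big\},\qquad U=\min\Big\{u_0,\ \frac{\bar I}{\sqrt2},\ \frac\nu{3Z_{\rm p}}\Big\}.$$

*Proof:* See Appendix A. ∎

Unlike in the linear model, this $K$ depends on the size of the grid through the impedances.

### C. Market

Each of $N_P$ participants has a concave, upper semicontinuous benefit function $B_i:\mathbb R^N\to\mathbb R\cup\{-\infty\}$, where costs count as negative benefits. It satisfies $B_i(0)=0$, and $B_i(x)=-\infty$ for $\|x\|_1>d$. A dispatch $(x_i)$ is feasible if $\sum_ix_i\in\mathcal X$. Its welfare is $\sum_iB_i(x_i)$, and the maximum welfare is $W^\star$.

Define $\pi_i(\lambda)=\max_x\{B_i(x)-\lambda^{\mathsf T}x\}\ge0$ and $\sigma(\lambda)=\max_{x\in\mathcal X}\lambda^{\mathsf T}x$. For any compact convex $\mathcal Z$ with $0$ in its interior, strong duality gives
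$$\max\Big\{\sum_iB_i(x_i):\sum_ix_i\in\mathcal Z\Big\}=\min_\lambda\Big\{\sum_i\pi_i(\lambda)+\max_{x\in\mathcal Z}\lambda^{\mathsf T}x\Big\}.\tag{4}$$
The minimizers are the LMPs for the region $\mathcal Z$.

A *block* has a public bus $n_i$, size $q_i\in(0,d]$ and sign $s_i$, which is $+1$ for a consumer and $-1$ for a producer. Let $a_i=s_iq_ie_{n_i}$. The private *bid* $w_i\in\mathbb R$ is the marginal benefit of a consumer or the negated marginal cost of a producer. Thus, $B_i(za_i)=zq_iw_i$ for $z\in[0,1]$.

A *mechanism* maps bids to a feasible dispatch and payments. The utility of a participant is its benefit minus its payment. A mechanism is *strategy-proof* if truthful bidding maximizes utility whatever the others bid. It is *individually rational* if truthful bidding yields nonnegative utility. It has *no deficit* if the payments have a nonnegative sum.

## III. Nodal Pricing for the Hybrid Architecture

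Capacity alone does not repair VCG. On a single bus with band $K$, consider $k+K$ unit consumers with benefit 1 and $k$ unit producers with cost 0. VCG charges the consumers nothing and pays each producer 1, so the deficit is $k$.

### A. Trade Reduction Across Buses

Following McAfee [9], the weakest accepted bids are sacrificed so that they can set the prices of the others. The new element is that the comparison groups extend across buses, even across congested lines.

Number the buses in depth-first order from bus 1. Set $G=K/8$ and $\rho=16d/K$.

1. *Selection.* Choose a set $\mathcal S$ of blocks that maximizes $\sum_{i\in\mathcal S}q_iw_i$ subject to $\sum_{i\in\mathcal S}a_i\in\mathcal X$. Break ties by a fixed order of the sets.
2. *Grouping.* List the selected consumers by bus number, and likewise the selected producers. Cut each list into consecutive groups, closing a group as soon as its volume $Q_g=\sum_{i\in g}q_i$ reaches $G$. Complete the last group with fictitious blocks that have $q_i=d$, $a_i=0$ and $w_i=0$.
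3. *Reduction.* Process the groups of each list in order. In group $g$, reject blocks in order of increasing bid until the rejected volume in groups $1,\dots,g$ is at least $\rho(Q_1+\dots+Q_g)$.
4. *Settlement.* Accept the remaining real blocks in full. Each pays $q_i$ times the infimum of the bids with which it would be accepted. All other blocks pay nothing.

Ties in Steps 2 and 3 are broken by a fixed order of the blocks.

**Theorem 2.** *Consider block bids on a grid with the hybrid architecture and firm capacity $K\ge128d$. The mechanism above yields a feasible dispatch and is strategy-proof and individually rational. For every bid profile, it has no deficit and its welfare is at least*
$$\Big(1-\frac{48d}K\Big)W^\star.$$

*Proof:* See Appendix B. ∎

The proof rests on two observations. First, the rejections are spread so evenly along the tree that the dispatch differs from a scaled copy of the selection by flows of order $d$. Second, a group may pay less than its LMPs, but only to the extent that these vary within the group, and the congestion rent covers that variation.

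Blocks are accepted in full or not at all, so the theorem also covers indivisible bids. In the linear model with blocks of up to 100 kW and ratings and band of at least 500 MW, the loss is below 1% on a grid of any size.

### B. Optimality of the Rate

**Theorem 3.** *Let $d=1$, $K\in\mathbb N$, $N=1$ and $\mathcal X=[-K,K]$. Every strategy-proof, individually rational mechanism without deficit loses at least $W^\star/(72K)$ on some profile of block bids.*

*Proof:* Take $2K$ unit consumers with benefit 1 and $K$ unit producers with cost 0. Consider also the profiles in which one consumer has benefit $1/4$ or one producer has cost $3/4$. Let $\eta$ be the largest loss on these profiles.

If the modified block is accepted to the extent $z$, the welfare is at most $2K-1+z/4$, while the optimum is $2K-3/4$. Hence, $z\ge1-4\eta$. By imitating the modified bid, each original participant secures utility at least $\frac34(1-4\eta)$. Without deficit, the $3K$ utilities sum to at most $2K$. This gives $\eta\ge1/36$, and $W^\star\le2K$ on all these profiles. ∎

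## IV. Impossibility for Meshed Grids

The next result holds for a much wider class of mechanisms. An *admissible* mechanism may know the bid distribution, randomize, and accept blocks partially. Its dispatch must always be feasible. Truthfulness and individual rationality need only hold in expectation over the other bids, and the absence of a deficit only in expectation over all bids.

**Theorem 4.** *For all $J\in\mathbb N$ and $K>0$, there is an AC grid with at most $72\cdot8^J$ buses, maximum degree three, identical lines of rating $K$ and band $K$, together with unit blocks with independent bids, such that the following holds in the linear model. The welfare $W$ of every admissible mechanism satisfies*
$$\mathbb E[W]\le\Big(\frac{27}{32}+\frac{156K}{\sqrt J}\Big)\mathbb E[W^\star].$$

*Proof:* See Appendix C. ∎

In this grid, loop flows couple the buses so that most of them can exchange almost no power at the same time, although every line is strong. The market then decomposes into bilateral trades. If the lines outside any spanning tree are converted to HVDC, Theorem 2 applies with the same $K$, provided that $K\ge128$.

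**Corollary 1.** *Let $0<\varepsilon<1/8$, and consider block bids in the linear model. The ratio $K/d$ needed to guarantee a fraction $1-\varepsilon$ of the optimal welfare is $\Theta(1/\varepsilon)$ on the hybrid architecture, independently of $N$. On meshed grids, it is $\Omega(\sqrt{\log N})$.*

## V. Nodal Pricing for Arbitrary Grids

In this section, the topology and the benefit functions are arbitrary, and a participant may trade at several buses. All bids obey a price cap, $B_i(x)\le P\|x\|_1$. Fix a tick size $\tau>0$ with $\Lambda=\ln(P/\tau)\ge1$. Let $W^\star_\tau\ge W^\star-\tau dN_P$ be the optimal welfare for the functions $B_i-\tau\|\cdot\|_1$.

### A. Dithering the Transfer Region

As in [13], [14], random supply limits the influence of a single bid. However, independent noise at every bus can cause flows of order $\sqrt N$. We therefore combine (1) with the dyadic correlation used in differential privacy [21]. Let $L=\lceil\log_2N\rceil+1$.

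**Lemma 1.** *There is a positive definite matrix $C$ with unit diagonal such that $\|Hx\|_\infty^2\le2L^2x^{\mathsf T}Cx$ for all $x$.*

*Proof:* Order the buses depth-first along a spanning tree $\mathcal T$. Partition this order into dyadic intervals $A$ of each length $1,2,\dots,2^{L-1}$, truncated at $N$. The matrix $C_{\mathcal T}=\frac1L\sum_A\mathbf 1_A\mathbf 1_A^{\mathsf T}$ is positive definite with unit diagonal.

Each entry of $H_{\mathcal T}x$ is zero or, up to sign, the sum of $x$ over an interval. That interval is a disjoint union of at most $2L$ dyadic ones. By the Cauchy–Schwarz inequality, the squared entry is at most $2L^2x^{\mathsf T}C_{\mathcal T}x$. By (1) and Jensen's inequality, $C=\mathbb E[C_{\mathcal T}]$ has the stated properties. ∎

Fix $\varepsilon\in(0,1/4]$ and assume the firm capacity satisfies
$$K\ge48\,d\,\varepsilon^{-2}L\Lambda\,\ln(16MN_P\Lambda/\varepsilon).\tag{5}$$
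Set
$$\alpha=\frac\varepsilon{8\Lambda},\qquad\beta=\frac\alpha{N_P},\qquad\theta^2=2\ln\frac{2M}\beta,\qquad\gamma=\frac{2d\theta}\alpha.$$
Draw $\xi$ from $\mathcal N(0,\gamma^2C^{-1})$ conditioned on $\|H\xi\|_\infty\le\varepsilon K$. The market is cleared over $\mathcal X_\xi=(1-\varepsilon)\mathcal X+\xi$. Since $\pm\xi\in\varepsilon\mathcal X$, convexity gives
$$(1-2\varepsilon)\mathcal X\subseteq\mathcal X_\xi\subseteq\mathcal X.\tag{6}$$

**Lemma 2.** *Fix all bids. Let $\lambda$ and $\lambda^{-i}$ be the LMPs for $\mathcal X_\xi$ with and without participant $i$. They are almost surely unique, and every continuous $h:\mathbb R^N\to[0,\bar h]$ satisfies*
$$\mathbb E[h(\lambda^{-i})]\le e^\alpha\,\mathbb E[h(\lambda)]+2\beta\bar h.$$

*Proof:* See Appendix D. ∎

### B. The Mechanism

Independently of $\xi$, draw a fee $\phi$. With probability $1-\varepsilon$, it equals $\tau$. Otherwise, it has density $1/(\Lambda\phi)$ on $[\tau,P]$.

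Dispatch a maximizer of $\sum_i(B_i(x_i)-\phi\|x_i\|_1)$ subject to $\sum_ix_i\in\mathcal X_\xi$. Let $W(\phi,\xi)$ be the maximum, and let $\Delta_i$ be its decrease when participant $i$ is removed. Participant $i$ pays $B_i(x_i)-\Delta_i$.

**Theorem 5.** *Assume (5). For every realization of $(\phi,\xi)$, this mechanism is feasible, strategy-proof and individually rational. For every bid profile, it has no deficit in expectation, and its expected welfare is at least $(1-3\varepsilon)W_\tau^\star$.*

**Corollary 2.** *Assume (5), and let the market be cleared over $\mathcal X_\xi$ without a fee and settled at its LMPs. Whatever the others bid, no bid earns a participant more in expectation than $e^\alpha$ times its expected truthful utility plus $2\beta W^\star$. Here, $W^\star$ refers to its true benefit and the other bids.*

*Proof of Theorem 5 and Corollary 2:* See Appendix E. ∎

## VI. Conclusion

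Truthful, self-financing and nearly efficient nodal markets do not require competition at every bus. It suffices that participants are small relative to the firm capacity. For block bids, the hybrid architecture needs a constant ratio, while meshed grids need a ratio that grows polylogarithmically with their size.

Several limitations remain. Theorem 2 assumes one block of public size per participant, and its selection step is a mixed-integer program. Theorems 4 and 5 have large constants and are asymptotic in nature. The exact order for meshed grids, between $\sqrt{\log N}$ and (5), is open.

## Appendix A: Proof of Theorem 1

Relax the second equation in (3) to $\ell_nv_{p(n)}\ge|S_n|^2$. The relaxed region is compact and convex.

It equals $\mathcal X$ by an argument from [16]. Replacing $(S_n,\ell_n)$ by $(S_n-t\zeta_n/2,\ \ell_n-t)$ leaves all voltages unchanged and adds $t\zeta_n/2\ge0$ to the left side of (2) at both ends of the branch. By continuity, some $t\in[0,\ell_n]$ restores equality. This can be done for each branch in turn.

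Now let $\|Hx\|_\infty\le K$. Put $Z_n=\sum_{m\in\mathcal V_n}|\zeta_m|$ and $r_n=K+8K^2Z_n\le U$. Choose
$$y=0,\qquad\ell_n=2r_n^2,\qquad S_n=\sum_{m\in\mathcal V_n}(x_m+\zeta_m\ell_m),$$
so that (2) holds with equality. Exchanging the order of summation gives $\sum_{m\in\mathcal V_n}|\zeta_m|Z_m\le Z_{\rm p}Z_n$. Since $\ell_m\le4K^2+256K^4ZZ_m$ and $64K^2ZZ_{\rm p}\le4UZ_{\rm p}\le1$,
$$\sum_{m\in\mathcal V_n}|\zeta_m|\ell_m\le4K^2Z_n\,(1+64K^2ZZ_{\rm p})\le8K^2Z_n.$$
Hence, $|S_n|\le r_n\le U$. The voltages defined by (3) satisfy
$$|v_n-1|\le2UZ_{\rm p}+2U^2Z_{\rm p}^2\le3UZ_{\rm p}\le\nu.$$
Thus, $\ell_nv_{p(n)}\ge r_n^2\ge|S_n|^2$. Finally, $\ell_n\le2U^2\le\bar I^2$ and $|S_1|\le u_0$, so $x\in\mathcal X$.

## Appendix B: Proof of Theorem 2

Let $\kappa=K/2$ and $\delta=d/\kappa\le1/64$, so that $G=\kappa/4$ and $\rho=8\delta=2d/G$. Define $\|x\|_*=\max_n|x_1+\dots+x_n|$. Subtrees are intervals of the depth-first order, so
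$$\|x\|_*\le\kappa\quad\Longrightarrow\quad x\in\mathcal X.\tag{7}$$
Let $\mathcal D$ be the set of rejected blocks. Write $x^{\mathcal S}$ and $x^{\mathcal D}$ for the sums of $a_i$ over $\mathcal S$ and $\mathcal D$. The dispatch is $x=x^{\mathcal S}-x^{\mathcal D}$.

*1) Feasibility.* We have $G\le Q_g<G+d$ and thus $2d\le\rho Q_g<3d$. After each group, the rejected volume exceeds its target by less than $d$. The volume $D_g$ rejected in group $g$ therefore differs from $\rho Q_g$ by less than $d$, which gives
$$d<D_g<4d,\qquad D_g/Q_g<12\delta,\qquad Q_g-D_g<G.\tag{8}$$

Consider an initial segment of a list that ends in group $g$. Its rejected volume and $\rho$ times its volume are both at least $\rho(Q_1+\dots+Q_{g-1})$. They exceed this number by less than $4d$ and $3d$, respectively.

In each list, the real blocks at buses $1,\dots,n$ form an initial segment. Combining the two lists, which have opposite signs, shows that $\chi=\rho x^{\mathcal S}-x^{\mathcal D}$ satisfies $\|\chi\|_*\le7d$. By (7), $\chi/\rho\in\mathcal X$. Hence,
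$$x=(1-\rho)x^{\mathcal S}+\rho\,(\chi/\rho)\in\mathcal X.$$

*2) Incentives.* If a selected block $i$ raises its bid, the new maximizers in Step 1 are the old maximizers that contain $i$. Hence, $\mathcal S$ is unchanged, and so are the groups. The volume that must be rejected in the group of $i$ depends only on $\mathcal S$ and the bids in earlier groups. Block $i$ is rejected exactly if the volume ranked below it in its group is less than this quota.

Acceptance is therefore monotone in $w_i$. Charging the critical bid makes the mechanism strategy-proof and individually rational [18].

Let $\hat w_g$ be the largest rejected bid in group $g$. If an accepted block of this group bids less than $\hat w_g$, it is either not selected, or $\mathcal S$ is unchanged and it is rejected. It thus pays at least $q_i\hat w_g$.

*3) Comparison with LMPs.* Let $\lambda$ be an LMP vector for the region $(1-\delta)\mathcal X$, and write $\sigma=\sigma(\lambda)$. Put $\mu_i=s_i\lambda_{n_i}$, with $\mu_i=0$ for fictitious blocks, so that $\lambda^{\mathsf T}a_i=q_i\mu_i$. With $\Pi=\sum_iq_i(w_i-\mu_i)^+$, (4) shows that the optimum for this region is $\Pi+(1-\delta)\sigma$, and that $W^\star\le\Pi+\sigma$.

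Round an optimal dispatch for $(1-\delta)\mathcal X$ as in [17]. Take the two earliest fractional blocks in the bus order. Vary them with their total withdrawal fixed, in a direction that does not lower the welfare, until one is integral. Repeat, and round the last fractional block in its favorable direction.

A prefix sum of the withdrawals stays unchanged until at most one fractional block remains in that prefix. It therefore changes by at most $d$. By (7), the rounded dispatch lies in $(1-\delta)\mathcal X+\delta\mathcal X=\mathcal X$. The welfare of $\mathcal S$ thus satisfies
$$W_{\mathcal S}\ge\Pi+(1-\delta)\sigma.\tag{9}$$
With $R=\sum_{i\in\mathcal S}q_i(\mu_i-w_i)^+$, we also have $W_{\mathcal S}\le\Pi-R+\lambda^{\mathsf T}x^{\mathcal S}$. Since $\lambda^{\mathsf T}x^{\mathcal S}\le\sigma$,
$$(1-\delta)\sigma\le\lambda^{\mathsf T}x^{\mathcal S}\le\sigma,\qquad R\le\delta\sigma.\tag{10}$$

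Let $V=\sum_{n=1}^N|\lambda_n-\lambda_{n+1}|$ with $\lambda_{N+1}=0$. Summation by parts shows that $V$ is the dual norm of $\lambda$ with respect to $\|\cdot\|_*$. By (7), $\kappa V\le\sigma$.

Let $o_g$ be the difference between the largest and smallest $\mu_i$ in group $g$, and regard fictitious blocks as located at bus $N+1$. The groups of one list span intervals of buses that overlap only in their endpoints. Summing over both lists,
$$\sum_go_g\le2V\le\frac{2\sigma}\kappa,\qquad|\lambda^{\mathsf T}\chi|\le7dV\le7\delta\sigma.\tag{11}$$

*4) Budget.* Let $R_g$ be the contribution of group $g$ to $R$. Every rejected $j\in g$ satisfies $\hat w_g\ge\mu_j-(\mu_j-w_j)^+$. Averaging with weights $q_j$ and using $D_g>d$ gives
$$\hat w_g\ge\mu_i-o_g-R_g/d\qquad\text{for all }i\in g.$$
Each group accepts a volume less than $G$. By (10) and (11), the payments sum to at least
$$\lambda^{\mathsf T}x-G\Big(\sum_go_g+\frac Rd\Big)\ge\lambda^{\mathsf T}x-\frac34\sigma.$$
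This is nonnegative, because
$$\lambda^{\mathsf T}x\ge(1-8\delta)(1-\delta)\sigma-7\delta\sigma\ge(1-16\delta)\sigma\ge\tfrac34\sigma.$$

*5) Welfare.* The reduction loses
$$\sum_{j\in\mathcal D}q_jw_j=\lambda^{\mathsf T}x^{\mathcal D}+\sum_{j\in\mathcal D}q_j(w_j-\mu_j).$$
The first term equals $\rho\lambda^{\mathsf T}x^{\mathcal S}-\lambda^{\mathsf T}\chi\le15\delta\sigma$.

In each group, the volume-weighted mean of the rejected bids is at most the mean of all bids. The corresponding means of $\mu$ differ by at most $o_g$. By (8),
$$\sum_{j\in\mathcal D\cap g}q_j(w_j-\mu_j)\le12\delta\sum_{i\in g}q_i(w_i-\mu_i)^++4d\,o_g.$$
By (11), the total loss is at most $12\delta\Pi+23\delta\sigma$. With (9), the welfare is at least
$$(1-24\delta)(\Pi+\sigma)\ge(1-48d/K)\,W^\star.$$

## Appendix C: Proof of Theorem 4

The construction expresses the Haar system through three orderings. Both objects are known sources of discrepancy lower bounds [19], [20].

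*1) The grid.* Let $A=(t_{A,1},t_{A,3}]$ range over the $m=2^J-1$ dyadic intervals in $\{1,\dots,2^J\}$ of length at least two. Let $t_{A,2}$ be the midpoint of $A$.

Attach three paths of $m$ lines, called rails, to the reference bus. Moving outward along rail $r$, assign its $m$ buses to the intervals in nondecreasing order of $t_{A,r}$. For each $A$, add a market bus and join it to its bus on each rail by a chain of $24m^2$ lines. All lines have unit reactance and rating $K$. The grid has $72m^3+m+1\le72\cdot8^J$ buses and maximum degree three.

*2) Feasible withdrawals.* Consider a feasible vector with withdrawals $x_A$ at the market buses and none elsewhere. The angle of every rail bus differs from the reference angle by at most $Km$. The three chain flows into market bus $A$ sum to $x_A$, so each differs from $x_A/3$ by at most $2Km/(24m^2)=K/(12m)$.

For each $t$, the chain flows from rail $r$ to the intervals with $t_{A,r}\ge t$ sum to zero or to the flow on one line of that rail. Hence,
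$$F_r(t)=\sum_{A:\,t_{A,r}\ge t}x_A\qquad\text{satisfies}\qquad|F_r(t)|\le\frac{13K}4.$$
Let $\psi_A$ equal $1$ on the left half of $A$, $-1$ on its right half, and $0$ elsewhere. Then
$$\Big|\sum_Ax_A\psi_A(t)\Big|=|2F_2(t)-F_1(t)-F_3(t)|\le13K.$$
For uniformly distributed $t$, the $\psi_A$ are orthogonal with mean square $\omega_A=|A|/2^J$. Thus, $\sum_A\omega_Ax_A^2\le(13K)^2$. Since $\sum_A\omega_A=J$, the Cauchy–Schwarz inequality gives
$$\sum_A\omega_A|x_A|\le13K\sqrt J.\tag{12}$$

*3) The market.* At market bus $A$, place a unit consumer with benefit $\omega_Ab_A$ and a unit producer with cost $\omega_Ac_A$. All $b_A$ and $c_A$ are independent and uniform on $[0,1]$. Trading within each bus causes no flows, so
$$\mathbb E[W^\star]\ge J\,\mathbb E[(b_A-c_A)^+]=J/6.$$

Let $z_A$ and $z_A'$ be the acceptance levels of the two blocks, so that $x_A=z_A-z'_A$. By the envelope formula [6], [18], the expected payments of an admissible mechanism sum to at most
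$$\sum_A\omega_A\,\mathbb E[(2b_A-1)z_A-2c_Az_A'].$$
This quantity is therefore nonnegative. Adding half of it to the expected welfare gives
$$\mathbb E[W]\le\sum_A\omega_A\,\mathbb E\big[(2b_A-\tfrac12)z_A-2c_Az'_A\big]\le\sum_A\omega_A\,\mathbb E\big[2(b_A-c_A-\tfrac14)^++2|x_A|\big].$$
Since $\mathbb E[(b_A-c_A-\frac14)^+]=\frac16(\frac34)^3$, (12) yields $\mathbb E[W]\le\frac9{64}J+26K\sqrt J$. Comparing with $J/6$ completes the proof.

## Appendix D: Proof of Lemma 2

*1) The density.* Let $f$ be the density of $\xi$, and let
$$\Gamma=\{\xi:\|H\xi\|_\infty\le\sqrt2L\gamma\theta,\ \|C\xi\|_\infty\le\gamma\theta\}.$$
Before conditioning, Lemma 1 bounds the variance of each entry of $H\xi$ by $2L^2\gamma^2$, and each entry of $C\xi$ has variance $\gamma^2$. Since $N\le M$, the probability of $\Gamma$ is at least $1-4Me^{-\theta^2/2}=1-2\beta$.

By (5) and $\theta^2/\alpha\ge32$,
$$\sqrt2L\gamma\theta+d\le3Ld\theta^2/\alpha\le\varepsilon K.$$
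Hence, $\xi+x$ lies in the support of $f$ whenever $\xi\in\Gamma$ and $\|x\|_1\le d$. In particular, conditioning does not lower the probability of $\Gamma$. The entries of $C$ lie in $[-1,1]$, so for such $\xi$ and $x$,
$$\ln\frac{f(\xi)}{f(\xi+x)}=\frac{2x^{\mathsf T}C\xi+x^{\mathsf T}Cx}{2\gamma^2}\le\frac{d\theta}\gamma+\frac{d^2}{2\gamma^2}\le\alpha.\tag{13}$$

*2) The prices.* Let $\Phi=\sum_{j\ne i}\pi_j+(1-\varepsilon)\sigma$. By (4), $\lambda^{-i}$ minimizes $\Phi(\lambda)+\lambda^{\mathsf T}\xi$, and $\lambda$ minimizes the same function with $\pi_i$ added. Both functions are coercive by (6). Their minimizers are supergradients of the optimal values, which are concave in $\xi$. They are therefore unique for almost every $\xi$.

The following change of variables is adapted from objective perturbation [22]. Mollify $\Phi$ and $\pi_i$ at scale $1/k$, and add $\|\lambda\|_2^2/k$ to the former. This gives smooth convex functions $\Phi_k$ and $\pi_{i,k}$ with $\|\nabla\pi_{i,k}\|_1\le d$. Denote the corresponding minimizers by $\lambda_k^{-i}$ and $\lambda_k$.

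The maps $-\nabla\Phi_k$ and $-\nabla\Phi_k-\nabla\pi_{i,k}$ are diffeomorphisms of $\mathbb R^N$ that send these minimizers to $\xi$. Adding a positive semidefinite matrix to a positive definite one does not decrease the determinant. With (13),
$$\begin{aligned}\mathbb E[h(\lambda_k^{-i})\,1_\Gamma(\xi)]&=\int h\cdot(f1_\Gamma)(-\nabla\Phi_k)\,\det\nabla^2\Phi_k\,d\lambda\\&\le e^\alpha\int h\cdot f(-\nabla\Phi_k-\nabla\pi_{i,k})\,\det(\nabla^2\Phi_k+\nabla^2\pi_{i,k})\,d\lambda\\&=e^\alpha\,\mathbb E[h(\lambda_k)].\end{aligned}$$
The smoothed functions converge locally uniformly, so by convexity their minimizers converge whenever the limit has a unique minimizer. Dominated convergence yields the same inequality for $\lambda^{-i}$ and $\lambda$. The complement of $\Gamma$ contributes at most $2\beta\bar h$.

## Appendix E: Proof of Theorem 5 and Corollary 2

For fixed $(\phi,\xi)$, the mechanism is VCG for the functions $B_i-\phi\|\cdot\|_1$, with the fee added to the payments. It is therefore strategy-proof, and truthful bidding yields utility $\Delta_i\ge0$.

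Feasibility follows from (6). So do the bounds
$$0\le W(\phi,\xi)\le W^\star_\tau,\qquad W(\tau,\xi)\ge(1-2\varepsilon)W_\tau^\star,$$
where the latter uses concavity and $B_i(0)=0$. The expected welfare is thus at least $(1-\varepsilon)(1-2\varepsilon)W^\star_\tau\ge(1-3\varepsilon)W^\star_\tau$.

With $T=\sum_i\|x_i\|_1$, the payments sum to $\phi T+W(\phi,\xi)-\sum_i\Delta_i$. Fix $\phi$, and let $\pi_i$ and the LMPs refer to the functions net of the fee. Inserting $\lambda^{-i}$ into (4) shows $\Delta_i\le\min\{\pi_i(\lambda^{-i}),W^\star_\tau\}$. Lemma 2 with $h=\min\{\pi_i,W^\star_\tau\}$ gives
$$\mathbb E[\Delta_i]\le e^\alpha\,\mathbb E[\pi_i(\lambda)]+2\beta W^\star_\tau.\tag{14}$$
Since $0\in\mathcal X_\xi$, (4) also gives $\sum_i\pi_i(\lambda)\le W(\phi,\xi)$. Therefore,
$$\mathbb E\Big[\sum_i\Delta_i-W(\phi,\xi)\Big]\le(e^\alpha-1+2\alpha)W_\tau^\star\le4\alpha W^\star_\tau=\frac\varepsilon{2\Lambda}W_\tau^\star.$$

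For fixed $\xi$, the function $W(\phi,\xi)$ is convex in $\phi$ with subgradient $-T$. The price cap implies $W(P,\xi)=0$. Hence,
$$\mathbb E[\phi T]\ge\frac\varepsilon\Lambda\,\mathbb E\int_\tau^PT\,d\phi=\frac\varepsilon\Lambda\,\mathbb E[W(\tau,\xi)]\ge\frac\varepsilon{2\Lambda}W^\star_\tau.$$
The expected payments thus have a nonnegative sum, which proves Theorem 5.

For Corollary 2, set the fee to zero, so that (14) holds with $W^\star$ in place of $W^\star_\tau$. Let any bid of participant $i$ produce the dispatch $(x_j')$ and the LMPs $\lambda'$. By (4), the optimum without $i$ is at most $\sum_{j\ne i}B_j(x'_j)+\lambda'^{\mathsf T}x'_i$. It follows that $B_i(x_i')-\lambda'^{\mathsf T}x_i'\le\Delta_i$, where $\Delta_i$ refers to the truthful bid (cf. [5]). The truthful utility under LMPs is $\pi_i(\lambda)$, so (14) completes the proof.
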